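\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title[Tutte polynomials of regular graphs]{Tutte polynomials of regular graphs via percolation and a symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 05C30. Secondary: 05C31, 05C80}
\keywords{Tutte polynomial, forests, broken cycles, percolation}

\begin{abstract}
Bencs and Csikv\'ari determined the exponential growth rate of the Tutte polynomial $T_G(x,y)$ of $d$-regular graphs with few short cycles, for all $x\geq 1$ and $0\leq y\leq 1$. We give a short elementary proof of their theorem. For $x>d-1$ the rate is the normalizing constant of a subcritical bond percolation, and the substitution $x\mapsto (d-1)^2/x$ reduces the range $1<x<d-1$ to this case. No zeros of polynomials, limiting measures, integrals or correlation inequalities are needed.
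\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a graph $G=(V,E)$ on $v(G)$ vertices is
$$T_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(G)}(y-1)^{k(A)+|A|-v(G)},$$
where $k(A)$ counts the components of $(V,A)$ and $k(G)=k(E)$. Tutte \cite{Tutte} proved that its coefficients, as a polynomial in $x$ and $y$, are non-negative. Among its values are the number of forests $T_G(2,1)$, the number of acyclic orientations $T_G(2,0)$ and, for connected $G$, the number of spanning trees $T_G(1,1)$. All our graphs are finite and loopless; a loop would force $T_G(x,0)=0$.

Write $L(G,g)$ for the number of cycles of $G$ with fewer than $g$ edges. A sequence $(G_i)_i$ has \emph{essentially large girth} if $L(G_i,g)/v(G_i)\to 0$ for each fixed $g$. This certainly holds if the girth of $G_i$ tends to infinity. The growth rate of the number of spanning trees along such sequences is classical.

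\begin{Th}[McKay \cite{McKay1,McKay2}, Lyons \cite{Lyons}] \label{trees}
If $d\geq 3$ and $(G_i)_i$ is a sequence of connected $d$-regular graphs of essentially large girth, then
$$\lim_{i\to\infty}T_{G_i}(1,1)^{1/v(G_i)}=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.$$
\end{Th}

Our purpose is to give a simple proof of the following extension.

\begin{Th}[Bencs and Csikv\'ari \cite{BC}] \label{main}
Fix $d\geq 2$, $x\geq 1$ and $0\leq y\leq 1$, and put
$$t_d(x)=\begin{cases}
(d-1)\left(\dfrac{(d-1)^2}{(d-1)^2-x}\right)^{d/2-1} & \text{if } x\leq d-1,\\[3mm]
x\left(1+\dfrac{1}{x-1}\right)^{d/2-1} & \text{if } x>d-1,
\end{cases}$$
with the convention $t_2(1)=1$. Every sequence $(G_i)_i$ of $d$-regular graphs of essentially large girth satisfies
$$\lim_{i\to\infty}T_{G_i}(x,y)^{1/v(G_i)}=t_d(x).$$
If $G_i$ is a uniformly random simple $d$-regular graph on $n_i$ vertices, where $n_1<n_2<\cdots$, then this holds with probability one, and hence also asymptotically almost surely.
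\end{Th}

In particular, for $d\geq 3$ both the forests and the acyclic orientations have growth rate $(d-1)^{d-1}/(d^2-2d-1)^{d/2-1}$.

The proof explains the two formulas. Give each edge set $A$ the weight $(x-1)^{v(G)-|A|}$. After normalization this is bond percolation with density $1/x$, which is subcritical for $x>d-1$. Cycles are then so rare that forbidding them does not change the growth rate, and the binomial theorem gives the second formula. The first formula is the mirror image of the second under $x\mapsto (d-1)^2/x$, because a weighted count of pseudo-forests is exactly symmetric under this substitution.

Apart from the non-negativity of the coefficients, we quote only Whitney's broken cycle theorem and, for the statement on random graphs, the standard moment estimates for their short cycles. In particular, Theorem~\ref{trees} is obtained without the matrix-tree theorem.
\bigskip

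\noindent\textbf{Related works.} The closest work is the original proof, for which we refer to the arXiv version of \cite{BC}. It introduces a polynomial $R_G$, related to the matching polynomial, and identifies it with a sum over pseudo-forests by a gauge transformation. It compares pseudo-forests with forests, and then evaluates $R_G$ by means of the Heilmann--Lieb theorem, Godsil's tree-like walks, weak convergence to the Kesten--McKay measure and an integral computed by McKay. A further argument, based on the FKG inequality, passes from $y=1$ to $y=0$.

From \cite{BC} we take the polynomial $R_G$, its pseudo-forest expansion (reproved as Lemma~\ref{expansion}), the idea of ordering the edges at random, and the continuity argument at $x=1$ and $x=d-1$. The component count in Lemma~\ref{expansion} is also theirs. A direct expansion that avoids gauge transformations was given, for $x=2$ and with vertex weights, by Wu, Lu and Dong \cite[Lemma 2.1]{WLD2}. The simplification here comes from two other steps. First, the symmetry of $R_G$ makes the whole analysis of the matching polynomial unnecessary. This symmetry can be read off from a formula in \cite{BC}, although it is not used there, and it has the same form as the functional equation of the Ihara zeta function of a regular graph \cite{ST}. Second, one deletion argument (Lemma~\ref{deletion}) replaces both comparisons of \cite{BC}, for all $y\in[0,1]$ at once, and also settles the subcritical case.

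Viewing a random forest as percolation conditioned to be acyclic is standard \cite{BCHS}. On wired regular trees the two models agree in the subcritical phase, as shown by Easo \cite{Easo} and by Ray and Xiao \cite{RX}. The total weight of all edge sets corresponds to the rank~$1$ approximation of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}, who also show that the limit in Theorem~\ref{main} exists for $x\geq d-1$ and all $y\geq 0$. Forests of cubic graphs were treated earlier by Borb\'enyi, Csikv\'ari and Luo \cite{BCL}. Recently Wu, Lu and Dong \cite{WLD1} used recursions on path-trees to prove that $T_G(2,1)\leq t_d(2)^{v(G)}$ for every simple $d$-regular graph with $d\geq 3$; for the sharpness of this bound they invoke Theorem~\ref{main}.
\bigskip

\noindent\textbf{Organization of this paper.} Section~\ref{sec:R} establishes the symmetry of $R_G$. Section~\ref{sec:deletion} contains the deletion argument and compares $R_G$ with $T_G$. Theorem~\ref{main} is proved for $x>d-1$ in Section~\ref{sec:large}, and the remaining cases follow in Section~\ref{sec:small}. Throughout, $G=(V,E)$ is a $d$-regular graph with $d\geq 2$, it has $n$ vertices and $m=dn/2$ edges, and $z=x-1$.

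\section{The polynomial $R_G(x)$ and its symmetry} \label{sec:R}

\begin{Def}
Put
$$R_G(x)=\sum_{M}(-x)^{|M|}(x+d-1)^{n-2|M|},$$
where $M$ runs over all matchings of $G$, the empty one included.
\end{Def}

Let $x>0$, $s=(d-1)/x$ and $x^*=(d-1)^2/x$. Since $x^*=s^2x$ and $x^*+d-1=s(x+d-1)$, replacing $x$ by $x^*$ multiplies every term of $R_G$ by $s^n$. Thus
\begin{equation} \label{symmetry}
R_G(x)=\left(\frac{x}{d-1}\right)^{n}R_G(x^*).
\end{equation}

\begin{Def}
A set $A\subseteq E$ is a \emph{pseudo-forest} if each component of $(V,A)$ contains at most one cycle. We write $\PF$ for the family of pseudo-forests and $c(A)$ for the number of cycles in $A$.
\end{Def}

\begin{Lemma}[\cite{BC}] \label{expansion}
We have $R_G(x)=\sum_{A\in\PF}2^{c(A)}z^{n-|A|}$.
\end{Lemma}

\begin{proof}
In a \emph{configuration}, each vertex either selects one of its $d$ edges or selects nothing, in which case it is a \emph{root}. The edges selected by both of their ends are called \emph{double}; they form a matching $D$. Give each root the weight $z$ and each double edge the weight $-z$, and let the weight of a configuration be the product of these. We compute the total weight in two ways.

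First expand $(-z)^{|D|}=(1-x)^{|D|}=\sum_{M\subseteq D}(-x)^{|M|}$. For a fixed matching $M$, the condition $M\subseteq D$ determines the choices of the vertices covered by $M$. The other $n-2|M|$ vertices choose freely, and each contributes a factor $z+d=x+d-1$. So the total is $R_G(x)$.

Now group the configurations by the set $A$ of selected edges. A component of $(V,A)$ with $p$ vertices, $r$ roots and $q$ double edges has $p-r-q$ edges. As it is connected, $r+q\leq 1$, so $A$ is a pseudo-forest. For a given $A\in\PF$ the components contribute independently.
\begin{itemize}
\item A tree component has either one root or one double edge. Stripping off leaves shows that every other vertex must select the edge leading towards it. The contribution is $pz-(p-1)z=z$.
\item A component with a cycle has no root and no double edge. The vertices off the cycle must select the edge leading towards the cycle, and those on the cycle follow one of its two directions. The contribution is $2$.
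\end{itemize}
There are $n-|A|$ components of the first kind and $c(A)$ of the second.
\end{proof}

\section{From few broken cycles to none} \label{sec:deletion}

From now on $G=G_i$ runs through a sequence of essentially large girth, and $o(n)$ refers to $i\to\infty$ with $d,x,y$ fixed. For positive quantities, $X\approx Y$ means that $\ln X-\ln Y=o(n)$. To show that a non-negative quantity is $o(n)$, it suffices to bound it for every $g$ by $L(G,g)+\delta_g n$, where $\delta_g$ does not depend on $i$ and tends to $0$ as $g\to\infty$.

For example, a family of vertex-disjoint cycles has at most $L(G,g)+n/g$ members. Each component of $G$ contains a cycle, and the cycles of a pseudo-forest are vertex-disjoint. Hence
\begin{equation} \label{few}
k(G)=o(n)\qquad\text{and}\qquad \max_{A\in\PF}c(A)=o(n).
\end{equation}

\begin{Def}
Given a linear order on $E$, the \emph{broken cycle} of a cycle $C$ is $C$ without its last edge. For $A\subseteq E$, let $b(A)$ be the number of cycles of $G$ whose broken cycle is contained in $A$.
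\end{Def}

The next statement is Whitney's expansion of the chromatic polynomial, evaluated at $-z$.

\begin{Th}[Whitney \cite{Whitney}] \label{whitney}
For every linear order on $E$,
$$\sum_{B\subseteq E:\ b(B)=0}z^{n-|B|}=z^{k(G)}T_G(z+1,0).$$
\end{Th}

For $x>1$ and a family $\cA$ of edge sets, let $W(\cA)=\sum_{A\in\cA}z^{n-|A|}$. If $\mathcal F$ is the family of forests, then $W(\mathcal F)=z^{k(G)}T_G(x,1)$ by the definition of $T_G$.

\begin{Lemma} \label{deletion}
Let $x>1$, and for each graph of the sequence let $\cA\supseteq\mathcal F$ be a family of edge sets. Choose $\bA\in\cA$ at random, taking $A$ with probability $z^{n-|A|}/W(\cA)$, and independently choose a uniformly random order on $E$. If $\E\, b(\bA)=o(n)$, then
$$T_G(x,y)\approx W(\cA)\qquad\text{for all } 0\leq y\leq 1.$$
\end{Lemma}

\begin{proof}
Put $N=z^{k(G)}T_G(x,0)$. As the coefficients of $T_G$ are non-negative,
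$$N\leq z^{k(G)}T_G(x,y)\leq W(\mathcal F)\leq W(\cA).$$
By \eqref{few} we have $z^{k(G)}\approx 1$, so it is enough to show that $\ln W(\cA)-\ln N\leq o(n)$.

Fix $0<\varepsilon<1$ and an order on $E$. Deleting one edge from each broken cycle in $A$ splits $A$ into disjoint sets $B$ and $S$ with $b(B)=0$ and $|S|\leq b(A)$. The pair $(B,S)$ determines $A$, so Theorem~\ref{whitney} gives
$$\sum_{A\in\cA}\varepsilon^{b(A)}z^{n-|A|}\leq \sum_{B:\ b(B)=0}z^{n-|B|}\sum_{S\subseteq E}\left(\frac{\varepsilon}{z}\right)^{|S|}=N\left(1+\frac{\varepsilon}{z}\right)^m.$$
The right-hand side does not depend on the order. Averaged over all orders, the left-hand side becomes $W(\cA)\,\E\,\varepsilon^{b(\bA)}$, which is at least $W(\cA)\,\varepsilon^{\E\, b(\bA)}$ by Jensen's inequality. Therefore
$$\frac{\ln W(\cA)-\ln N}{n}\leq \frac{\varepsilon d}{2z}+\frac{\E\, b(\bA)}{n}\ln\frac1\varepsilon.$$
Let $i\to\infty$ and then $\varepsilon\to 0$.
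\end{proof}

\begin{Cor} \label{comparison}
For $x>1$ and $0\leq y\leq 1$ we have $T_G(x,y)\approx R_G(x)$.
\end{Cor}

\begin{proof}
Lemma~\ref{expansion} and \eqref{few} give $R_G(x)\approx W(\PF)$, so we apply Lemma~\ref{deletion} with $\cA=\PF$. Fix a pseudo-forest $A$. Each edge of a cycle $C$ is its last edge with probability $1/|C|$, so the average of $b(A)$ over all orders is
$$\sum_{C}\frac{|\{e\in C:\ C-e\subseteq A\}|}{|C|}.$$
Every term is at most $1$. The ends of an edge $e$ are joined by at most two paths in $A$, so $e$ is counted in at most two numerators. Treating the cycles with $|C|<g$ and $|C|\geq g$ separately, we bound the sum by $L(G,g)+2m/g$. Hence $\E\, b(\bA)=o(n)$.
\end{proof}

\section{Proof of Theorem~\ref{main} for $x>d-1$} \label{sec:large}

\begin{proof}[Proof of Theorem~\ref{main} for $x>d-1$]
Apply Lemma~\ref{deletion} to the family $\cA$ of all subsets of $E$. Here
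$$W(\cA)=z^n\left(1+\frac1z\right)^{dn/2}=t_d(x)^n,$$
and $\bA$ contains each edge independently with probability $1/x$. There are at most $nd(d-1)^{\ell-1}$ cycles of length $\ell$, this being the number of non-backtracking walks of that length. So
$$\E\, b(\bA)=\sum_C x^{-(|C|-1)}\leq L(G,g)+dn\sum_{\ell\geq g}\left(\frac{d-1}{x}\right)^{\ell-1}.$$
The last sum is the tail of a convergent series. Thus $\E\, b(\bA)=o(n)$, and $T_G(x,y)\approx t_d(x)^n$.
\end{proof}

\section{Proof of Theorem~\ref{main} in the remaining cases} \label{sec:small}

\begin{proof}[Proof of Theorem~\ref{main} for $1\leq x\leq d-1$]
Suppose first that $1<x<d-1$, so that $x^*=(d-1)^2/x>d-1$. Corollary~\ref{comparison} and Section~\ref{sec:large} give $R_G(x^*)\approx T_G(x^*,y)\approx t_d(x^*)^n$. By Corollary~\ref{comparison} again and the symmetry \eqref{symmetry},
$$T_G(x,y)\approx R_G(x)=\left(\frac{x}{d-1}\right)^nR_G(x^*)\approx\left(\frac{x\,t_d(x^*)}{d-1}\right)^n.$$
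This is the required value, because
$$\frac{x\,t_d(x^*)}{d-1}=\frac{xx^*}{d-1}\left(\frac{x^*}{x^*-1}\right)^{d/2-1}=(d-1)\left(\frac{(d-1)^2}{(d-1)^2-x}\right)^{d/2-1}.$$

Now let $x\in\{1,d-1\}$ and $x<u<x+1$, so that the theorem is known at $u$. The polynomial $T_G$ has non-negative coefficients and degree at most $n$ in its first variable. Hence
$$\frac xu\, T_G(u,y)^{1/n}\leq T_G(x,y)^{1/n}\leq T_G(u,y)^{1/n}.$$
Let $i\to\infty$ and then $u\searrow x$. The function $t_d$ is continuous on $[1,\infty)$: for $d\geq 3$ its two formulas agree at $d-1$, and $t_2(u)=u$. So $T_G(x,y)^{1/n}\to t_d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for random regular graphs]
In the pairing model with fixed $d$, the number of cycles of any fixed length has bounded moments, and the probability of obtaining a simple graph tends to a positive constant \cite{Bollobas,Wormald}. Conditioned on being simple, the graph is uniform. Therefore $\E\,L(G_i,g)^2$ is bounded in $i$ for each $g$, and
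$$\E\sum_i\left(\frac{L(G_i,g)}{n_i}\right)^2<\infty.$$
So with probability one $L(G_i,g)/n_i\to 0$ for all $g$, and the deterministic statement applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHS} R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Random spanning forests and hyperbolic symmetry, \emph{Comm. Math. Phys.} 381 (2021), 1223--1261.

\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, Random cluster model on regular graphs, \emph{Comm. Math. Phys.} 399 (2023), 203--248.

\bibitem{BC} F. Bencs and P. Csikv\'ari, Evaluations of Tutte polynomials of regular graphs, \emph{J. Combin. Theory Ser. B} 157 (2022), 500--523; arXiv:2105.06798.

\bibitem{Bollobas} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{BCL} M. Borb\'enyi, P. Csikv\'ari and H. Luo, On the number of forests and connected spanning subgraphs, \emph{Graphs Combin.} 37 (2021), 2655--2678.

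\bibitem{Easo} P. Easo, The wired arboreal gas on regular trees, arXiv:2108.04335.

\bibitem{Lyons} R. Lyons, Asymptotic enumeration of spanning trees, \emph{Combin. Probab. Comput.} 14 (2005), 491--522.

\bibitem{McKay1} B. D. McKay, Spanning trees in random regular graphs, in \emph{Proceedings of the Third Caribbean Conference on Combinatorics and Computing}, 1981, 139--143.

\bibitem{McKay2} B. D. McKay, Spanning trees in regular graphs, \emph{European J. Combin.} 4 (1983), 149--160.

\bibitem{RX} G. Ray and B. Xiao, Forests on wired regular trees, arXiv:2108.04287.

\bibitem{ST} H. M. Stark and A. A. Terras, Zeta functions of finite graphs and coverings, \emph{Adv. Math.} 121 (1996), 124--165.

\bibitem{Tutte} W. T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.

\bibitem{Whitney} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

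\bibitem{Wormald} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.

\bibitem{WLD1} T. Wu, S. Lu and X. Dong, A sharp upper bound on the number of spanning forests of regular graphs, arXiv:2610.05722.

\bibitem{WLD2} T. Wu, S. Lu and X. Dong, Upper bounds for the number of spanning forests of a graph, arXiv:2611.18076.

\end{thebibliography}

\end{document}
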